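# Noise-induced synchronization from every initial state in small-world networks of phase oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical Kuramoto oscillators on a Watts–Strogatz network with $N$ nodes and mean degree $k$, driven by white noise of intensity $T$, are studied analytically. Fix any rewiring probability in $(0,1)$ and take $k$ large; $k$ need not grow with $N$. We prove that for all $0<T\le k$ and every initial state, the order parameter comes close to its mean-field value within a time $C(N+e^{Ck^2/T})/T$. For weak rewiring and $N\le e^{ck^2}$, we also prove that the noiseless system has stable states with arbitrarily small order parameter, and that the exponent $k^2/T$ is of the right order. This establishes *stochastic synchronization*, so far known on these networks from simulations, and locates its window. At observation time $t$ the window opens at $T\asymp k^2/\ln t$ and closes at $T\simeq k/2$.

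## I. Introduction

Random forcing can increase the order of a nonlinear system [1]. A simple example was found by Kouhi Esfahani, Shahbazi and Aghababaei Samani [2], who simulated identical Kuramoto oscillators [3] on small-world networks [4] with $N=1000$ and $k=10$. Without noise, the system often stops in a deformed helical pattern. Moderate noise removes the pattern and raises the order parameter, and strong noise lowers it again. Later numerical work found the same effect with degree-normalized couplings [5]. These simulations leave open whether the effect persists in large networks, whether noise removes *every* trap, and how long this takes.

Earlier theory does not answer these questions. Helical, or twisted, states were analyzed on rings [6] and in the dense continuum limit of small-world networks [7]. Their decay under weak noise is understood on the nearest-neighbor ring [8]. Good expanders have no traps [9], whereas random cubic graphs do [10]. Noisy oscillators on dense small-world networks have been treated in a mean-field approximation [11].

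The closest rigorous long-time result that we know of is Coppini's [12]. It concerns graphs of diverging degree that are close to the complete graph in cut norm, with initial data attracted to the synchronized mean-field state. A small-world network is not of this kind, since a fraction $1-p$ of its links is local. For Ising and Potts dynamics on random regular graphs, rapid ordering is known from biased initial states [13].

Here we treat the sparse Watts–Strogatz network itself, with arbitrary initial data. The main result, Theorem 2, gives the whole curve of the order parameter against noise and bounds the time needed to reach it. At fixed $k$ and $T$ this time is linear in $N$, whereas the general bound for a gradient diffusion is $e^{CkN/T}$. Theorem 1 shows that there are traps to escape from.

Several tools are borrowed. The use of small Fisher information in place of mixing follows Refs. [14,15]. In particular, Ref. [15] obtains weak ordering from arbitrary initial states for spiked Ising models whose remaining couplings are spectrally small. Coarse graining and block entropy estimates go back to Refs. [16,17], and the test directions $\cos\theta_i,\sin\theta_i$ are those of Refs. [18,9]. We combine a block comparison of free energies with a coarse-grained version of these directions, which remains effective in the presence of traps.

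Section II defines the model and constructs its incoherent stable states. Section III treats the noise, and Section IV concludes.

## II. Kuramoto model on small-world networks

### A. The model

Start from a ring in which each node $i$ is linked to $i+1,\dots,i+m$, so that $k=2m$. Independently with probability $p$, replace each link $(i,i+l)$ by $(i,j)$ with $j$ uniform. Repeated links count with multiplicity in the adjacency matrix $A=(a_{ij})$. A loop adds 2 to $a_{ii}$ and exerts no force. In a rotating frame and with unit coupling, the phases obey

$$d\theta_i=\sum_j a_{ij}\sin(\theta_j-\theta_i)\,dt+\sqrt{2T}\,dB_i .\tag{1}$$

Here the $B_i$ are independent Brownian motions, and $T$ is the ratio $g^2=D/K$ of Ref. [2]. We put $\tau=T/k$.

We regard $\sigma_j=e^{\mathrm i\theta_j}$ as a planar vector and write $\langle\cdot\rangle$ for the average over nodes. The order parameter is $r=|z|$, where $z=\langle\sigma\rangle$. The drift in Eq. (1) is $-\nabla H$, with

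$$H=-\tfrac12\sum_{i,j}a_{ij}\,\sigma_i\cdot\sigma_j ,$$

and the stationary law is the Gibbs measure $G\propto e^{-H/T}$.

The mean of $A$ is $\bar A=k[(1-p)R+p\Pi]$. Here $kR$ is the adjacency matrix of the ring lattice and $\Pi_{ij}=1/N$. We use only two properties of the network.

**(A)** $|x^{\mathsf T}(A-\bar A)y|\le4\sqrt k\,N$ for all $x,y\in[-1,1]^N$.

**(B)** Every arc of $m$ nodes carries at most $\eta km$ ends of removed or added links.

For fixed sign vectors, $x^{\mathsf T}Ay$ is a sum of $Nm$ independent terms in $[-2,2]$. By Hoeffding's inequality and a union bound, (A) fails with probability at most $2\cdot4^Ne^{-4N}\le e^{-N}$. The count in (B) is a sum of independent terms in $[0,4]$ with total mean $2pkm$. If $p\le\eta/4$, Chernoff's bound shows that (B) fails with probability at most $Ne^{-\eta k^2/48}$.

### B. Incoherent stable states

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there are $p_0,\tau_0,c,C>0$ with the following property. If $p\le p_0$, $k\ge C$ and $Ck\le N\le e^{ck^2}$, then with probability at least $1-e^{-ck^2}$ over the network:*

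*(i) At $T=0$ there is a forward-invariant open set, containing a local minimum of $H$, on which $r<\varepsilon$.*

*(ii) For each $0<T\le\tau_0k$ there is an initial distribution such that, for all $t$,*

$$\mathbb P\Big(\sup_{t'\le t}r(t')\ge\varepsilon\Big)\le CN(1+kt)\,e^{-ck^2/T}.\tag{2}$$

To prove this, we add to $H$ a term that favors winding but exerts no force on smooth patterns. Let

$$U_i=\frac1m\sum_{j=i}^{i+m-1}\sigma_j,\qquad v_i=1-|U_i|^2 .$$

Choose a smooth $\chi$ with values in $[0,1]$, equal to 0 below $1/4$ and to 1 above $1/2$. For a small $\lambda>0$, set

$$W=m^2\sum_i\chi(|U_i|^2)\arg\frac{U_{i+1}}{U_i},\qquad \hat H=H+Nm-\lambda W .$$

Since $|U_{i+1}-U_i|\le2/m$, the function $W$ is smooth and each of its $N$ terms is $O(m)$. On $\Omega=\{v_i<1/2\text{ for all }i\}$, the ratio $W/2\pi m^2$ is an integer. Hence

$$\nabla\hat H=\nabla H\quad\text{on }\Omega.\tag{3}$$

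Let $\hat G\propto e^{-\hat H/T}$.

**Lemma 1.** *Given $\varepsilon$, there are $\lambda,\eta,\tau_0,c>0$ such that, if (B) holds, $k$ and $N/k$ are large and $T\le\tau_0k$, then*

$$\hat G(v_i>1/4)\le e^{-ck^2/T}\ \text{ for all }i,\qquad \hat G(r>\varepsilon/2)\le e^{-ck^2/T}.$$

*Proof.* In this proof $C$ denotes absolute constants. Let $H_0=\sum[1-\cos(\theta_j-\theta_l)]$, summed over the links of the original lattice. By (B), changing the phases on an arc of at most $(n+2)m$ nodes, with $n\ge1$, changes $\hat H-H_0$ by at most $C(\lambda+\eta)nm^2$.

*First bound.* We use a Peierls argument. Let window $a\in\mathbb Z$ consist of the $m$ nodes starting at $i+am$. Any two nodes of a window are lattice neighbors, so its internal links contribute $m^2v_{i+am}/2$ to $H_0$. Call the window *cold* if $v_{i+am}\le1/128$.

Fix a large integer $n_0$. Let $a_+>n_0$ and $a_-<-n_0$ be the first cold windows met going right and left. Suppose first that $n=a_+-a_--1\le\lfloor N/m\rfloor-2$, and let $B$ be the arc of $n$ windows between them. If $v_i>1/4$, the lattice links touching $B$ have energy at least

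$$\frac{m^2}{2}\Big[\frac14+\frac{n-2n_0-1}{128}\Big]\ge m^2\Big(\frac3{32}+bn\Big),\qquad b=\frac1{256(2n_0+1)} .$$

Condition on the phases outside $B$, and let $\psi_\pm$ be the mean phases of the two cold windows. Compare with the configurations on $B$ that lie, node by node, within $\delta$ of the shortest linear interpolation from $\psi_-$ to $\psi_+$. Their links inside $B$ have energy at most $nm^2(\pi/n+2\delta)^2/2$. On a cold window, $\sum_j|\sigma_j-e^{\mathrm i\psi_\pm}|^2\le m/64$, so each junction has energy at most $m^2[1/64+(\pi/n+\delta)^2]$. The total is at most

$$m^2(1/32+C/n+Cn\delta^2).$$

Fix $n_0$ so that $C/n\le1/16$. The comparison set has uniform measure $(\delta/\pi)^{|B|}$, and $|B|\le3nm$. The probability that $v_i>1/4$ with the given $a_\pm$ is therefore at most

$$\exp\Big\{-\frac{nm^2}{T}\Big[b-C\delta^2-C(\lambda+\eta)-6\tau\ln\frac\pi\delta\Big]\Big\}\le e^{-bnm^2/2T},$$

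once $\delta$, and then $\lambda,\eta,\tau_0$, are small.

In the remaining case, the ring contains $n=\lfloor N/m\rfloor-1$ disjoint consecutive windows, including those with $|a|\le n_0$, and only the latter can be cold. Take $B$ to be the whole ring and compare with a constant configuration. The same estimate results. There are at most $n+1$ cases for each $n$, and summing them proves the first bound.

*Second bound.* Let $J=m^2\sum_i\operatorname{Im}(\bar U_iU_{i+1})$. The $i$th terms of $W$ and $J$ differ by at most $C(mv_i+1)$. Also $\sum_iv_i\le2H_0/m$, because a link lies in at most $m$ arcs of length $m$. Thus $|W-J|\le C(H_0+N)$.

Expand $\sigma_l=\sum_q\hat\sigma_qe^{\mathrm iql}$, with $q\in(2\pi/N)\mathbb Z$ and $-\pi<q\le\pi$. Then $\sum_q|\hat\sigma_q|^2=1$, $\hat\sigma_0=z$, and

$$H_0=N\sum_q\omega(q)|\hat\sigma_q|^2,\qquad J=N\sum_qj(q)|\hat\sigma_q|^2,$$

$$\omega(q)=\sum_{l=1}^m(1-\cos ql),\qquad j(q)=2\cot\frac q2\,\sin^2\frac{mq}2,\qquad j(0)=0 .$$

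We have $|j|\le2m\min(1,m|q|)$ and $\omega\ge C^{-1}m\min(1,m^2q^2)$. Hence $|J|\le C\sqrt{mNH_0}$, and $Y=H_0-\lambda J$ satisfies $H_0\le2Y+C\lambda^2mN$. Take $\eta=\lambda^3$ and $m\ge\lambda^{-3}$. With (B), these estimates give

$$|\hat H-Y|\le C_1\lambda Y+C\lambda^3mN\tag{4}$$

for an absolute constant $C_1$.

Let $-\gamma=\min_q(\omega-\lambda j)$. For $0<q\le1/m$ we have $\omega\le m^3q^2/2$ and $j\ge m^2q/2$. If $N\ge8\pi m/\lambda$, some allowed $q$ has $mq\in[\lambda/4,\lambda/2]$, so $\gamma\ge\lambda^2m/16$.

The mode $q=0$ contributes nothing to $Y$, so $Y\ge-\gamma N(1-r^2)$. For small $\lambda$, Eq. (4) then yields

$$\hat H\ge-\gamma N(1-r^2)-C\lambda^3mN .$$

The optimal plane wave has $Y=-\gamma N$. Moving each of its phases by at most $\lambda^3$ changes $Y$ by at most $C\lambda^3mN$. By Eq. (4), $\hat H\le-\gamma N+C\lambda^3mN$ on this box. Consequently

$$\hat G(r>\varepsilon/2)\le\Big(\frac{\pi}{\lambda^3}\Big)^N\exp\Big\{-\frac{mN}{T}\Big(\frac{\lambda^2\varepsilon^2}{64}-C\lambda^3\Big)\Big\}.$$

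Choose $\lambda$ small compared with $\varepsilon^2$, and then $\tau_0$ small. Since $N\ge k$, the second bound follows. ∎

*Proof of Theorem 1(i).* Take $p_0=\eta/4$ and $c\le\eta/96$, so that (B) holds with the stated probability. As $T\to0$, an open set containing a global minimizer of $\hat H$ has $\hat G$-probability $e^{-o(1/T)}$. By Lemma 1, all global minimizers therefore satisfy $v_i\le1/4$ and $r\le\varepsilon/2$.

For small $\kappa>0$, the set $\{\hat H<\min\hat H+\kappa\}$ then has its closure in $\Omega\cap\{r<\varepsilon\}$. By Eq. (3) this set is forward invariant, and the minimizers of $\hat H$ are local minima of $H$. ∎

## III. The effect of noise

### A. Weak noise leaves the patterns in place

*Proof of Theorem 1(ii).* Run Eq. (1) with $\hat H$ in place of $H$, starting from $\hat G$. This process is stationary. By Eq. (3), it solves the original equation up to the first time $t_e$ at which $r\ge\varepsilon$ or some $v_i\ge1/2$.

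Put $\Phi=\chi(r^2/\varepsilon^2)+\sum_i\chi(v_i)$, so that $\Phi\ge1$ at time $t_e$. Let $\mathcal L$ be the generator of Eq. (1). The function $v_i$ depends on $m$ phases, with first and second derivatives $O(1/m)$. By (B), the corresponding nodes have total degree at most $2km$. Hence $|\mathcal L\chi(v_i)|\le Ck$. The same bound holds for the first term of $\Phi$, with $C$ depending on $\varepsilon$.

Each term of $\Phi$, and its image under $\mathcal L$, vanishes outside one of the events in Lemma 1. Dynkin's formula and stationarity give

$$\mathbb P(t_e\le t)\le\int\Phi\,d\hat G+t\int|\mathcal L\Phi|\,d\hat G ,$$

which implies Eq. (2). ∎

### B. Synchronization from every initial state

Let $\Psi=I_1/I_0$ be the ratio of modified Bessel functions. The function $\Psi(h)/h$ decreases strictly from $1/2$ to $0$ on $(0,\infty)$ [19]. The mean-field equation

$$r=\Psi(r/\tau)$$

therefore has a unique positive root $r_*(\tau)$ for $0<\tau<1/2$, and none for $\tau\ge1/2$. Set $r_*(0)=1$, and $r_*=0$ for $\tau\ge1/2$. Then $r_*$ is continuous and nonincreasing.

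**Theorem 2.** *For every $p\in(0,1)$ and $\varepsilon>0$ there is a constant $C$ with the following property. If $k\ge C$ and $N\ge Ck$, then with probability at least $1-e^{-N}$ over the network, for all $0<T\le k$ and all initial states,*

$$\mathbb E\,\big|r(t)-r_*(T/k)\big|\le\varepsilon\qquad\text{for all}\quad t\ge\frac CT\Big(N+e^{Ck^2/T}\Big).\tag{5}$$

The free energy can only decrease, so at some time it decreases slowly. We show that at such a time $r$ is close to $r_*$ or to 0, and then exclude 0 when $\tau<1/2$. The free energy is then nearly minimal, which keeps $r$ close to $r_*$ at all later times.

Assume (A). Let $L$ be a large integer, and suppose that $k^{-1/2}\ln k\le1/L$ and $N\ge L^2k$. Constants in $O(1/L)$ are absolute. The symbol $o(1)$ refers to $L\to\infty$ at fixed $p$, uniformly in everything else.

### C. Coarse-grained free energy

Cut the ring into *cells*, arcs of between $w$ and $2w$ nodes, where $w=\lfloor\sqrt k\rfloor$. Write $\tilde x_i$ for the average of $x$ over the cell containing $i$. Two rows of $R$ belonging to the same cell differ by $O(w/k)$ in $\ell^1$. With (A), this gives for $x,y\in[-1,1]^N$

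$$\frac{x^{\mathsf T}Ay}{kN}=(1-p)\langle\tilde x\,R\tilde y\rangle+p\langle x\rangle\langle y\rangle+O(1/L).\tag{6}$$

Let $\mu_i$ and $\mu_i'$ be the cell averages of $e^{\mathrm i\theta}$ and $e^{2\mathrm i\theta}$. Put

$$M=\langle|\mu|^2\rangle,\qquad M'=\langle|\mu'|^2\rangle,\qquad\Gamma=\frac1N\sum_{i,j}R_{ij}|\mu_i-\mu_j|^2 .$$

Equation (6) implies

$$\frac H{kN}=-\frac M2+\frac{1-p}4\Gamma+\frac p2\langle|\mu-z|^2\rangle+O(1/L).\tag{7}$$

On the closed unit disc, define

$$\Lambda(y)=\tau\ln I_0(|y|/\tau),\qquad s(x)=\max_{|y|\le1}\,[x\cdot y-\Lambda(y)],$$

$$f(x)=s(x)-\tfrac12|x|^2,\qquad\phi_z(x)=f(x)+\tfrac p2|x-z|^2 .$$

Let $f_*=\min f$ and $\phi_*(z)=\min_x\phi_z(x)$. With $\Lambda(y)=|y|$ and $s=0$ at $\tau=0$, all these functions are jointly continuous for $\tau\in[0,1]$. Both $\Lambda$ and $s$ are convex and 1-Lipschitz. For $\tau>0$, the function $s$ is strictly increasing in $|x|$, since it is radial, convex and positive except at 0.

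Suppose $\tau>0$. Given $x$, put $y=(1-p)x+pz$ and $x_1=\nabla\Lambda(y)$. Then $s(x_1)=x_1\cdot y-\Lambda(y)$ and $s(x)\ge x\cdot y-\Lambda(y)$. It follows that $\phi_z(x)-\phi_z(x_1)\ge(1-p)|x-x_1|^2/2$. Every minimizer of $\phi_z$ therefore satisfies

$$x=\nabla\Lambda(y),\qquad y=(1-p)x+pz .\tag{8}$$

The same argument with $p=0$ shows that minimizers of $f$ have $|x|\in\{0,r_*\}$. For $0<\tau<1/2$ the origin is not a minimizer, because $s(x)\sim\tau|x|^2$ there. Thus $f$ is minimized exactly on $|x|=r_*$. This is also true at $\tau=0$.

The failure of a configuration to be locally optimal is measured by

$$\Delta=\big\langle\phi_z(\mu)-\phi_*(z)\big\rangle+\frac{1-p}4\Gamma+\big\langle[s(\mu')-s(\mu)]_+\big\rangle\ \ge0 .$$

Consider a law $\nu=u^2G$ with $u$ smooth and positive. Let $S(\nu)\ge0$ be its relative entropy with respect to the uniform law. Its free energy and Fisher information are

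$$F(\nu)=\frac{\mathbb E_\nu H+TS(\nu)}{kN},\qquad\mathcal I(\nu)=\int|\nabla u|^2dG .$$

**Lemma 2.** *For every such $\nu$,*

$$F(\nu)\ge\mathbb E_\nu[\phi_*(z)+\Delta]-O(1/L),\tag{9}$$

$$F(\nu)\le\mathbb E_\nu\phi_*(z)+O(1/L)+2\tau e^{8Lk^2/T}\,\mathcal I(\nu)/N.\tag{10}$$

*Proof of (9).* Take a $1/w$-net of the disc with $O(w^2)$ points. Restricting the maximum that defines $s$ to this net loses at most $2/w$.

For a cell of $n$ nodes under the uniform law, $\exp\{n[y\cdot\mu-\Lambda(y)]/\tau\}$ has mean 1. The same holds with $\mu'$ in place of $\mu$. Hence

$$\exp\{n[\max(s(\mu),s(\mu'))-2/w]/\tau\}$$

has mean $O(w^2)$. The cells are independent under the uniform law. The variational inequality $S(\nu)\ge\mathbb E_\nu g-\ln\mathbb E_{\rm unif}\,e^g$ now gives

$$\tau S(\nu)/N\ge\mathbb E_\nu\big\langle\max(s(\mu),s(\mu'))\big\rangle-O(\ln w/w).$$

Adding Eq. (7) proves (9).

*Proof of (10).* Cut the ring into *blocks* $B$, arcs of between $Lk$ and $2Lk$ nodes. Let $H_B$ be the part of $H$ due to links touching $B$. Let $Z_B$ be the uniform average of $e^{-H_B/T}$ over the phases in $B$.

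Condition $\nu$ on the phases outside $B$. Denote by $S_B$ the mean relative entropy of the conditional law with respect to the uniform law. Denote by $K_B$ the same quantity with respect to the conditional law of $G$. Then

$$\mathbb E_\nu H_B+TS_B=TK_B-T\,\mathbb E_\nu\ln Z_B,\qquad S(\nu)\le\sum_BS_B.\tag{11}$$

The inequality follows from the chain rule and the convexity of relative entropy.

Split $A=A^{\rm in}+A^{\rm out}$ into links within blocks and links between blocks. Then

$$\sum_BH_B=H-\tfrac12\sum_{i,j}a^{\rm out}_{ij}\,\sigma_i\cdot\sigma_j .$$

Multiply $x$ and $y$ in (A) by the same independent random signs, one per block, and average. This shows that (A) also holds for $A^{\rm in}-\bar A^{\rm in}$. Only $O(kN/L)$ lattice links join different blocks, and each block contains at most a fraction $2/L$ of the nodes. Thus, for $x,y\in[-1,1]^N$,

$$\frac{x^{\mathsf T}A^{\rm out}y}{kN}=p\langle x\rangle\langle y\rangle+O(1/L),\qquad\frac{\mathbf 1^{\mathsf T}A^{\rm in}\mathbf 1}{kN}=1-p+O(1/L).\tag{12}$$

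Fix a configuration, and take a minimizer $x$ of $\phi_z$, with $y$ as in Eq. (8). In each block, use the trial law with independent spins of density proportional to $e^{y\cdot\sigma/\tau}$. Each trial spin has mean $x$ and relative entropy $s(x)/\tau$. The Gibbs variational principle and Eq. (12) give

$$-\frac T{kN}\sum_B\ln Z_B\le s(x)-\frac{1-p}2|x|^2-p\,x\cdot z+O(1/L)=\phi_*(z)-\frac p2r^2+O(1/L).$$

Loops only lower the trial energy. By Eq. (12) we also have $\sum_BH_B/kN=H/kN-pr^2/2+O(1/L)$. Summing Eq. (11) over blocks therefore yields

$$F(\nu)\le\mathbb E_\nu\phi_*(z)+O(1/L)+\frac\tau N\sum_BK_B .\tag{13}$$

It remains to bound $K_B$. We use two standard facts [20]. The uniform law on a torus $(\mathbb R/2\pi\mathbb Z)^n$ satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(g^2)\le2\int|\nabla g|^2$. Changing the density by a factor proportional to $e^{-V}$ multiplies the constant by at most $e^{\max V-\min V}$ (Holley and Stroock).

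Let $d_B$ be the total degree of $B$, so that $|H_B|\le d_B$, and let $\mathcal I_B=\int|\nabla_Bu|^2dG$. If $d_B\le2k|B|$, the two facts give

$$K_B\le2e^{8Lk^2/T}\mathcal I_B .$$

Call the other blocks *heavy*, and let $\rho$ be the density of $\nu$ with respect to the uniform law. Integration by parts gives

$$\int|\nabla_B\sqrt\rho|^2=\mathcal I_B+\mathbb E_\nu\Big[\frac{\nabla_B^2H}{2T}-\frac{|\nabla_BH|^2}{4T^2}\Big]\le\mathcal I_B+\frac{d_B}{2T}.$$

Hence $S_B\le2\mathcal I_B+d_B/T$, and Eq. (11) gives $K_B\le2\mathcal I_B+3d_B/T$. Apply (A) with $x$ the indicator of the heavy blocks and $y=\mathbf 1$. This shows that their total degree is at most $8\sqrt kN$. Their additional contribution to Eq. (13) is thus at most $24/\sqrt k$, which proves (10). ∎

**Lemma 3.** *As $\Delta\to0$, both $(M'-M)_+$ and $\min(r,|r-r_*|)$ tend to zero, uniformly in $N$, $k$ and $\tau\in[0,1]$.*

*Proof.* Take a sequence with $\Delta\to0$. Pass to a subsequence along which $\tau$ and the empirical law of $(\mu_i,\mu_i')$ converge. In the limit, $\mu$ has mean $z$. Almost surely it minimizes $\phi_z$ and satisfies $s(\mu')\le s(\mu)$.

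If $\tau>0$, it follows that $|\mu'|\le|\mu|$. If $\tau=0$, then $\phi_z$ is strictly concave, so $|\mu|=1$ and the same inequality holds. Thus $M'\le M$ in the limit.

Suppose that $z\ne0$. Every minimizer of $\phi_z$ is then a nonnegative multiple of $z$. For $\tau=0$ it is $z/r$. For $\tau>0$, Eq. (8) says that $|x|=\Psi(h)$, where $h=|y|/\tau$ solves

$$\tau-pr/h=(1-p)\Psi(h)/h .$$

The left side increases and the right side decreases, so the minimizer is again unique. Hence $\mu=z$ almost surely, which forces $r=r_*$. ∎

### D. Instability of the incoherent states

Lemma 3 still allows $r\approx0$. This can happen because each cell is disordered, or because the cells are ordered and point in different directions. We use one test for each mechanism.

**Lemma 4.** *There are functions $Q_1,Q_2$ of the phases such that, for every smooth $u$,*

$$-\int u^2Q_l\,dG\le\tau\int|\nabla u|^2dG,\qquad l=1,2,\tag{14}$$

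*and*

$$Q_1\le\tau-\tfrac12+M+\tfrac12M'+O(1/L),\qquad Q_2\le2\Delta+r-\tfrac p2M^2+O(1/L).\tag{15}$$

*Proof.* For a vector field $X$, put $D=XH/T-\operatorname{div}X$. Then $\int Xg\,dG=\int gD\,dG$ for all smooth $g$. Taking $g=u^2D$ gives

$$-\int u^2\,XD\,dG=\int(Xu)^2dG-\int(uD-Xu)^2dG\le\int(Xu)^2dG.\tag{16}$$

Consider any partition of the nodes into groups $a$, with mean spins $\mu_a$. Let $\partial_a=\sum_{i\in a}\partial/\partial\theta_i$, so that $\partial_a\mu_a=\mathrm i\mu_a$. Use the two fields

$$X^{(1)}=\sum_a(\operatorname{Re}\mu_a)\,\partial_a,\qquad X^{(2)}=\sum_a(\operatorname{Im}\mu_a)\,\partial_a .$$

Direct differentiation gives

$$\sum_\alpha X^{(\alpha)}X^{(\alpha)}=\sum_{a,b}(\mu_a\cdot\mu_b)\,\partial_a\partial_b,\qquad\sum_\alpha X^{(\alpha)}\operatorname{div}X^{(\alpha)}=-\sum_a|\mu_a|^2 .$$

Also $\sum_\alpha(X^{(\alpha)}u)^2\le N|\nabla u|^2$. Sum Eq. (16) over the two fields and multiply by $\tau/N$. This proves Eq. (14) for

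$$Q=\frac1{2kN}\sum_{i,j}a_{ij}(\sigma_i\cdot\sigma_j)\,|\mu_{a(i)}-\mu_{a(j)}|^2+\frac\tau N\sum_a|\mu_a|^2 ,$$

where $a(i)$ is the group containing $i$.

For $Q_1$, let each group be a single node. Then

$$Q_1=\tau-\frac12+\frac1{kN}\sum_{i,j}a_{ij}\Big[\cos(\theta_i-\theta_j)-\frac12\cos2(\theta_i-\theta_j)\Big].$$

Equation (6) and $\|R\|\le1$ give the first bound in (15).

For $Q_2$, let the groups be the cells. The last term of $Q$ is then at most $1/w$. The summand of the first term is a sum of a fixed number of bounded products $x_iy_j$. By (A), we may replace $A$ by $\bar A$ at a cost $O(1/L)$. The part due to $R$ is at most $(1-p)\Gamma/2\le2\Delta$. The part due to $\Pi$ equals

$$p\Big[\langle|\mu|^2\mu\rangle\cdot z-\operatorname{tr}\big(\langle\mu\mu^{\mathsf T}\rangle^2\big)\Big]\le p\,(r-M^2/2),$$

because $\langle\mu\mu^{\mathsf T}\rangle$ is a symmetric $2\times2$ matrix of trace $M$. ∎

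### E. Proof of Theorem 2

*A time of slow dissipation.* Let $\nu_t$ be the law at time $t$ from any initial state. It has a smooth positive density for $t>0$. By the formulas of Girsanov and Itô, the density of the path law with respect to free diffusion is

$$\exp\Big\{\frac{H(\theta(0))-H(\theta(t))}{2T}+\int_0^t\Big(\frac{\nabla^2H}2-\frac{|\nabla H|^2}{4T}\Big)dt'\Big\}.$$

Since $|H|\le kN/2$ and $\nabla^2H\le kN$, this is at most $e^{N/\tau}$ at $t=1/T$. At that time the free heat kernel, relative to the uniform law, is at most $(\sum_{n\in\mathbb Z}e^{-n^2})^N\le2^N$. Hence $F(\nu_{1/T})\le3/2+\ln2$.

We always have $F\ge-1/2$. The entropy dissipation identity reads $dF(\nu_t)/dt=-4T\tau\,\mathcal I(\nu_t)/N$. Therefore

$$\int_{1/T}^\infty\tau\,\mathcal I(\nu_t)\,dt\le N/T .$$

It follows that there is a time $t_1\le[1+L(N+e^{8Lk^2/T})]/T$ at which

$$\tau\mathcal I\le1/L,\qquad\tau e^{8Lk^2/T}\mathcal I/N\le1/L.\tag{17}$$

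Lemma 2 then gives $\mathbb E\Delta=O(1/L)$ at $t_1$. By Lemma 3,

$$\mathbb E(M'-M)_+=o(1),\qquad\mathbb E\min(r,|r-r_*|)=o(1).\tag{18}$$

*The order parameter at $t_1$.* Fix $\alpha\in(0,1/2)$. If $\tau\ge1/2-\alpha$, Eq. (18) already gives

$$\mathbb E|r-r_*|\le r_*(1/2-\alpha)+o(1).$$

If $\tau<1/2-\alpha$, put $\kappa=9/(2p\alpha)$. Then $\frac32M-\frac12\kappa pM^2\le\alpha/4$ for every $M$. Equation (15) yields

$$Q_1+\kappa Q_2\le-\tfrac34\alpha+\kappa r+\tfrac12(M'-M)_++2\kappa\Delta+o(1).$$

Let $\zeta$ be a smooth function of $z$ with values in $[0,1]$, equal to 1 for $r\le\alpha/(8\kappa)$ and to 0 for $r\ge\alpha/(4\kappa)$. As a function of the phases it satisfies $|\nabla\zeta|^2\le C_{\alpha,p}/N$. Write $\nu_{t_1}=u^2G$ and apply Eq. (14) to $\zeta u$. With Eqs. (17) and (18), this gives

$$\tfrac12\alpha\,\mathbb E\zeta^2\le2(1+\kappa)\big(\tau\mathcal I+C_{\alpha,p}/N\big)+o(1)=o(1).$$

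Thus $\mathbb P(r\le\alpha/(8\kappa))=o(1)$, and Eq. (18) gives $\mathbb E|r-r_*|=o(1)$. Now $\alpha$ is arbitrary and $r_*(1/2-\alpha)\to0$ as $\alpha\to0$. Hence $\mathbb E|r-r_*|=o(1)$ at $t_1$, uniformly in $\tau\in(0,1]$.

*Later times.* Evaluating $\phi_z$ at a nearest minimizer of $f$ shows that $\phi_*(z)\le f_*+p(r-r_*)^2/2$. Equations (10) and (17) therefore give $F(\nu_{t_1})\le f_*+o(1)$. Since $F$ is nonincreasing, Eq. (9) implies for every $t\ge t_1$ that

$$\mathbb E\big\langle f(\mu)-f_*\big\rangle+\tfrac p2\,\mathbb E\big\langle|\mu-z|^2\big\rangle\le o(1).$$

Both terms are nonnegative and $f$ is 2-Lipschitz, so $\mathbb E[f(z)-f_*]=o(1)$. The function $f$ is jointly continuous in $(\tau,x)$ and is minimized exactly on $|x|=r_*$. By compactness, $\mathbb E|r(t)-r_*|=o(1)$. Choosing $L=L(p,\varepsilon)$ large proves Eq. (5). ∎

### F. The phase diagram

Fix a small $\varepsilon$ and $0<p\le p_0$. Let $k$ and $N/k$ be large, with $N\le e^k$, so that both theorems apply with high probability. Observe the system at a time $t$ with $\ln t$ larger than a suitable constant times $k$. There are constants $c',C'$, depending only on $p$ and $\varepsilon$, for which the following hold.

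(i) If $0\le T\le c'k^2/\ln t$, some initial state has $\mathbb E\,r(t)\le2\varepsilon$. This follows from Theorem 1, because $N,k\le t$ makes the right side of Eq. (2) smaller than $\varepsilon$.

(ii) If $C'k^2/\ln t\le T\le k$, every initial state has $\mathbb E|r(t)-r_*(T/k)|\le\varepsilon$. This follows from Theorem 2, because $N$ and $1/T$ are both at most $e^{k^2/T}$.

For $\ln t\gg k$, the worst-case order parameter is therefore near 0 for very weak noise. It rises to nearly 1 at $T\asymp k^2/\ln t$, and then follows $r_*$ down to 0 at $T=k/2$. In the notation of the phase diagram of Ref. [2],

$$g_s^2\asymp\frac{k^2}{\ln t},\qquad g_c^2\simeq\frac k2\quad(k\to\infty).$$

Equivalently, for $T/k$ small, the worst-case synchronization time is $\exp[\Theta(k^2/T)]$.

## IV. Conclusion

We have proved that noise synchronizes identical phase oscillators on Watts–Strogatz networks of large degree from every initial state, including networks on which the noiseless dynamics can remain incoherent forever. Noise needs only to equilibrate arcs of length $O(k)$, at an energy cost $O(k^2)$ that does not depend on $N$. The shortcuts then make every locally equilibrated incoherent state unstable. The upper edge of the synchronization window and the order parameter inside it are independent of $p$ at leading order in $k$. The lower edge is kinetic and moves to zero as the observation time grows.

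Three limitations remain. The constants are not computed, so the theorems make no numerical statement about the case $k=10$ of Ref. [2]. Theorem 2 holds for arbitrarily large $N$ at fixed $k$, but the incoherent states of Theorem 1 are constructed only for $N\le e^{ck^2}$. Finally, we do not know whether the term linear in $N$ in Eq. (5) can be replaced by $\ln N$.
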